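# Generating atom-photon pairs that are maximally entangled in every direction from Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

We show that spontaneous Raman scattering from an alkali condensate can produce atom-photon pairs whose internal states are maximally entangled in every scattering direction, without spectral filtering. A single pulse at the tune-out wavelength entangles the photon with all $d=2(2I+1)$ ground sublevels. This yields three ebits for sodium and $^{87}$Rb and four for cesium, the most that these ground states can hold. A two-tone pump yields two ebits in every direction from polarization and two colors alone. We also prove that maximal entanglement of Schmidt rank $r$ in all directions requires at least $\max(r/2,\,2r-d)$ temporal modes of the photon, a bound which is sharp for even $r$. The second scheme attains this bound, and the first approaches it in a strong magnetic field.

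PACS numbers: 03.75.Gg, 03.67.Bg, 42.50.Ct

---

Entanglement between a stored atom and a traveling photon has become a basic element of quantum networks. In 2000 Moore and Meystre [1] proposed to create it by spontaneous Raman scattering from a Bose-Einstein condensate (BEC). They obtained a Bell state of photon polarization and atomic spin, provided that the photon leaves along the polarization axis of the pump and that a filter selects one of two colors. Atom-photon entanglement was later observed with ions [2], neutral atoms [3] and ensembles [4], and was transferred to a condensate [5]. Polarization encoding remains in use in current network nodes [6]. In this Letter we show that a BEC can emit pairs which are maximally entangled in all directions at once, with no filter, and that the entanglement can fill the entire atomic ground state.

Existing sources of internal-state entanglement fall into two classes. Those based on polarization give at most one ebit, and the amount generally depends on the direction of emission [7,8]. The decay of an $F'=0$ level, used in Ref. [3], is the familiar case in which it does not. Those based on frequency [9] or time bins [10] spend one temporal mode of the photon on each Schmidt state. Time bins have been extended to four atomic levels [10] and could in principle go further, at the cost of one excitation pulse per level and transfer pulses in between. Ensembles also offer entanglement in spatial modes [11], a separate resource which we do not count. Our first scheme reaches all ground sublevels with one pulse and no control of the atom during emission. Our second gives two ebits in every direction from only two temporal modes.

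We work in the regime of Ref. [1]. Pairs are created one at a time, below the superradiance threshold [12], in an optically thin condensate. Collisions and trapping forces are neglected during the pulse. By "every direction" we mean every direction outside the narrow forward diffraction cone, within which no atom is ejected. The Schmidt basis may depend on the direction, which can be read from either the photon or the recoiling atom.

In the rest of this Letter we first derive the pair state and the limits imposed on it by the transversality of light. We then construct the two schemes and bound their leading corrections. We set $\hbar=1$.

Let $N_0$ atoms occupy the mode $\varphi_0(\mathbf r)|\psi\rangle$, with $|\psi\rangle=\sum_j\psi_j|j\rangle$. The $d$ ground sublevels $|j\rangle$ have energies $E_j$ and evolution operator $U(t)$. Consider a pump of frequency $\omega$, wave vector $\mathbf K$, polarization $\boldsymbol\epsilon$ and slowly varying normalized envelope $f(t)$. After adiabatic elimination of the excited states, whose Hamiltonian is $H_e$, emission at time $t$ leaves the atom in the vector-valued internal state

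$$
|\mathbf S(t)\rangle=f(t)\sum_j\psi_j e^{-i(\omega+E_j)t}\,U^\dagger(t)\,\mathbf d^-\frac{1}{\omega+E_j-H_e}\,\boldsymbol\epsilon\cdot\mathbf d^+|j\rangle . \tag{1}
$$

Here $\mathbf d^\pm$ are the raising and lowering parts of the dipole operator. The contributions of several pump tones add.

For an undepleted pump and condensate, the pair-creation term of Ref. [1] becomes, in the interaction picture,

$$
\hat{\mathcal V}(t)\propto\sqrt{N_0}\sum_{\mathbf k\lambda l}e^{i\omega_kt}\,\boldsymbol\epsilon_{\mathbf k\lambda}\cdot\langle l|\mathbf S(t)\rangle\,\hat b^\dagger_{\mathbf k\lambda}\hat c^\dagger_{\mathbf kl}+\mathrm{H.c.} \tag{2}
$$

The operator $\hat b^\dagger_{\mathbf k\lambda}$ creates a photon with real polarization vector $\boldsymbol\epsilon_{\mathbf k\lambda}$, and $\hat c^\dagger_{\mathbf kl}$ creates an atom in the state $e^{i(\mathbf K-\mathbf k)\cdot\mathbf r}\varphi_0(\mathbf r)|l\rangle$. The other $N_0-1$ atoms remain in $|\psi\rangle$ whichever sublevel did the scattering, so they keep no record of it.

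We assume that the atom moves much less than the condensate radius during the pulse, and that this radius is much less than $c$ divided by the spread of emitted frequencies. For a fixed direction $\hat{\mathbf k}$ the recoil then produces only a common frequency shift, and the center-of-mass state factors out.

We now expand $|\mathbf S(t)\rangle=\sum_{\alpha=1}^n f_\alpha(t)|\mathbf S_\alpha\rangle$ in the smallest possible number $n$ of orthonormal temporal modes, which may be spectral lines or time bins. To first order in $\hat{\mathcal V}$ the internal state of the pair is

$$
|\Psi(\hat{\mathbf k})\rangle=\sum_{\alpha=1}^n\sum_{\lambda=1}^2|\alpha,\boldsymbol\epsilon_\lambda\rangle\otimes\boldsymbol\epsilon_\lambda\cdot|\mathbf S_\alpha\rangle , \tag{3}
$$

and the unnormalized reduced state of the atom is

$$
\rho(\hat{\mathbf k})=X_{\boldsymbol\epsilon_1}+X_{\boldsymbol\epsilon_2},\qquad X_{\mathbf u}=\sum_\alpha|\mathbf u\cdot\mathbf S_\alpha\rangle\langle\mathbf u\cdot\mathbf S_\alpha| . \tag{4}
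$$

The pair is maximally entangled with Schmidt rank $r$, and carries $\log_2r$ ebits, when $\rho$ has exactly $r$ nonzero eigenvalues, all equal. Equation (3) holds for any electric-dipole emission in which the motion factors out, so the following limits are not particular to condensates.

Counting dimensions gives $r\le d$ and $r\le2n$. Transversality gives more. Take three orthogonal directions $x,y,z$, and let $\lambda_1\ge\lambda_2\ge\dots$ denote eigenvalues. Label the directions so that $\rho_y$ has the smallest $\lambda_1$. Equation (4) implies

$$\rho_x+\rho_z=\rho_y+2X_y,$$

where $X_y$ has rank at most $n$.

As in the standard proof of Weyl's inequalities, we intersect three subspaces: the span of the $r$ leading eigenvectors of $\rho_x$, the same span for $\rho_z$, and the kernel of $X_y$. The intersection has dimension at least $2r-n-d$. If this number is positive, the expectation value in a unit vector of the intersection gives

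$$
\lambda_r(\rho_x)+\lambda_r(\rho_z)\le\lambda_1(\rho_y). \tag{5}
$$

Along $x$ or along $z$, the $r$th Schmidt weight is then at most half the first. Hence *maximal entanglement of rank $r$ in all directions, or even in three orthogonal ones, requires*

$$
n\ge\max(r/2,\;2r-d). \tag{6}
$$

In particular, filling the whole ground state takes $d$ temporal modes, twice the number that counting suggests.

For even $r$ this bound cannot be improved within Eq. (3). To see this we use two building blocks.

- One mode with three orthonormal states $|S_i\rangle$, $i=x,y,z$, makes $\rho$ a rank-two projector for every $\hat{\mathbf k}$.
- Two modes and two atomic states, with $|S_{\alpha i}\rangle=\sigma_i|\alpha\rangle/\sqrt2$ and $\sigma_i$ the Pauli matrices, give $\rho=1$ for every $\hat{\mathbf k}$.

If $r\le2d/3$, a direct sum of $r/2$ blocks of the first kind has $n=r/2$. Otherwise, $d-r$ blocks of the first kind and $(3r-2d)/2$ of the second use $d$ atomic states and have rank $r$ with $n=2r-d$.

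The case $r=2n$, in which the whole internal space of the photon is used, has a simple criterion. The reduced state of the photon is proportional to the identity when

$$\langle\mathbf u\cdot\mathbf S_\alpha|\mathbf v\cdot\mathbf S_\beta\rangle=C\,\delta_{\alpha\beta}\,\mathbf u\cdot\mathbf v$$

for all real $\mathbf u,\mathbf v\perp\hat{\mathbf k}$. Any two transverse planes share a line, so $C$ cannot depend on $\hat{\mathbf k}$. Any two vectors lie in some transverse plane. Thus $r=2n$ holds in every direction if and only if

$$
\langle S_{\alpha i}|S_{\beta j}\rangle=C\,\delta_{\alpha\beta}\delta_{ij},\qquad C>0, \tag{7}
$$

which requires $3n\le d$.

We now turn to alkali atoms, with electron spin $\boldsymbol\sigma/2$ and nuclear spin $\mathbf I$. In units of the orbital matrix element, $d_i^+=|p_i\rangle\langle s|$. The projectors on the $D_1$ and $D_2$ excited levels are $\Pi_1=(1-\mathbf L\cdot\boldsymbol\sigma)/3$ and $\Pi_2=1-\Pi_1$. Since $\langle p_i|L_k|p_j\rangle=-i\varepsilon_{ijk}$, we have

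$$
d_i^-\Pi_1d_j^+=\tfrac13\sigma_i\sigma_j,\qquad d_i^-\Pi_2d_j^+=\delta_{ij}-\tfrac13\sigma_i\sigma_j . \tag{8}
$$

When the detunings $\Delta_1,\Delta_2$ from the two lines far exceed the hyperfine and Zeeman splittings, the scattering operator in Eq. (1) takes its well-known scalar plus vector form [13],

$$
\mathbf T=a\,\boldsymbol\epsilon+ib\,\boldsymbol\sigma\times\boldsymbol\epsilon,\qquad a=\frac13\Big(\frac1{\Delta_1}+\frac2{\Delta_2}\Big),\quad b=\frac13\Big(\frac1{\Delta_2}-\frac1{\Delta_1}\Big). \tag{9}
$$

The configuration of Ref. [1] has $I=3/2$, $|\psi\rangle=|F{=}1,m{=}0\rangle$ and $\boldsymbol\epsilon=\hat{\mathbf z}$. Within $F=1$ we have $\boldsymbol\sigma=-\mathbf F/2$. The matrices $\langle S_{\alpha i}|S_{\alpha j}\rangle$ for final levels $F=1$ and $F=2$ are therefore

$$\mathrm{diag}(b^2/4,\;b^2/4,\;a^2)\quad\text{and}\quad\mathrm{diag}(3b^2/4,\;3b^2/4,\;0).$$

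Near the $D_2$ line $a=2b$, so each color gives a Bell state only along $\pm\hat{\mathbf z}$. Even there, the unfiltered state has the unequal Schmidt weights $\frac18,\frac18,\frac38,\frac38$.

Our first scheme keeps the pump polarized along $\hat{\mathbf z}$ and adds a magnetic field $B\hat{\mathbf z}$. The pump is set to the tune-out wavelength [14], $\Delta_2=-2\Delta_1$, where $a=0$ and $b=-1/(2\Delta_1)$. There is then neither Rayleigh scattering nor a light shift, and every scattering event flips the electron spin. As in frequency-qubit schemes [9], we let the photon frequency carry an initial superposition. With $\sigma_+=\sigma_-^\dagger=|{\uparrow}\rangle\langle{\downarrow}|$, Eqs. (1) and (9) give

$$
\mathbf u\cdot|\mathbf S(t)\rangle=bf(t)\sum_{jl}\psi_je^{-i(\omega+E_j-E_l)t}\,|l\rangle\langle l|\big[(u_x-iu_y)\sigma_+-(u_x+iu_y)\sigma_-\big]|j\rangle . \tag{10}
$$

Each transition $j\to l$ has $m_l=m_j\pm1$ and produces one spectral line. Suppose that these lines are all distinct, as we prove below, and that the pump spectrum is narrower than their spacing. Their temporal modes are then orthogonal. Both coefficients in the bracket have squared modulus $1-u_z^2$, so Eq. (4) becomes

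$$
\rho(\hat{\mathbf k})=b^2(1+\cos^2\theta)\sum_{l}|l\rangle\langle l|\sum_jW_{lj}|\psi_j|^2,\qquad W_{lj}=|\langle l|\sigma_+|j\rangle|^2+|\langle l|\sigma_-|j\rangle|^2, \tag{11}
$$

where $\theta$ is the angle between $\hat{\mathbf k}$ and $\hat{\mathbf z}$.

Because $\sigma_+\sigma_-+\sigma_-\sigma_+=1$, every row and column of $W$ sums to one, whatever the mixing of sublevels by the field. We prepare the condensate with $|\psi_j|^2=1/d$ and arbitrary fixed phases. Then

$$
\frac{\rho(\hat{\mathbf k})}{\mathrm{Tr}\,\rho(\hat{\mathbf k})}=\frac1d\sum_l|l\rangle\langle l|\qquad\text{for every }\hat{\mathbf k}. \tag{12}
$$

*In every direction the photon is maximally entangled with all $2(2I+1)$ ground sublevels.* No process can entangle the ground state more strongly. Errors in the populations are not amplified: $W$ is doubly stochastic, so the entanglement entropy is never less than the Shannon entropy of the $|\psi_j|^2$.

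It remains to show that the lines are distinct. Up to a constant, the Breit-Rabi energies [15] of the levels connected to $F=I+s/2$, $s=\pm1$, are

$$
E_{sm}=g_I\mu_BBm+\tfrac12s\,\omega_{hf}R_m,\qquad R_m=\sqrt{1+2\mu_mx+x^2}. \tag{13}
$$

Here $\omega_{hf}$ is the hyperfine splitting, $\mu_m=2m/(2I+1)$ and $x=(g_J-g_I)\mu_BB/\omega_{hf}$. For the two stretched states $R_m=1\pm x$. The lines lie at $\omega\pm\nu$, with $\nu=E_{s',m+1}-E_{sm}$. Each $\nu$ is analytic in $B$, and

$$R_m=1+\mu_mx+\tfrac12(1-\mu_m^2)x^2+\dots$$

The zeroth-order term of $\nu$ fixes $s'-s$. If $s'\ne s$, the first-order term contains $\mu_m+\mu_{m+1}$ and fixes $m$. If $s'=s$, the first-order term fixes $s$ and the second-order term fixes $m$. Different transitions therefore have different functions $\nu(B)$.

Nor can $\nu=-\nu'$ hold identically. The slope of $\nu+\nu'$ at $B=0$ is

$$\mu_B\big[2g_I+q\,(g_J-g_I)/(2I+1)\big]$$

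with $q$ an integer. This does not vanish, since $0<2|g_I|<(g_J-g_I)/(2I+1)$ for the alkalis. By analyticity, the lines are distinct at all but isolated values of $B$. The same is true of the levels themselves. We write $\delta$ for the smallest spacing among the lines or among the levels.

As $x\to\infty$ the sublevels become products of electronic and nuclear states. All the weight then goes into $d$ lines, one spin flip for each sublevel, which is the minimum allowed by Eq. (6).

Most of the entanglement survives if polarization and direction are both discarded. The frequency reveals the sign of $m_l-m_j$, so we may sort the photons into two classes. Within a class the dependence on $\mathbf u$ in Eq. (10) is a common factor. Polarization, direction and recoil therefore decouple, leaving a pure state of frequency and spin. Its Schmidt weights are $(2/d)\langle l|\sigma_\pm\sigma_\mp|l\rangle\le2/d$. At least $\log_2d-1$ ebits thus remain, for an aperture of any size.

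We next bound the effect of the splittings omitted from Eq. (9). Let $G_j$ be the resolvent in Eq. (1), and let $G_0=\Pi_1/\Delta_1+\Pi_2/\Delta_2$. Suppose that $\|G_j^{-1}-G_0^{-1}\|\le w<\Delta_1/3$ for all $j$, where $w$ collects the ground and excited hyperfine and Zeeman energies. The resolvent identity gives

$$\|G_j-G_0\|\le\frac{w}{\Delta_1(\Delta_1-w)}.$$

The errors from different $j$ are orthogonal, because for a given final state they have different frequencies. The total error in Eq. (3) therefore obeys the same bound in norm. By Eq. (11) the ideal state has norm at least $|b|=1/(2\Delta_1)$. In every direction the fidelity to the maximally entangled state thus satisfies

$$
\mathcal F\ge1-\Big(\frac{2w}{\Delta_1-w}\Big)^2 . \tag{14}
$$

As an example, take $^{87}$Rb [16] at $B=100$ G, pumped near 790 nm. Then $\Delta_1/2\pi\approx2.37$ THz and $w/2\pi<5$ GHz, so the right side of Eq. (14) exceeds $1-2\times10^{-5}$. The smallest spacing is $\delta=2|g_I|\mu_BB\approx2\pi\times0.28$ MHz. For a Gaussian pulse, $|f|^2\propto e^{-t^2/2\tau^2}$, two lines overlap by at most $e^{-\delta^2\tau^2/2}$. This is below $10^{-16}$ for $\tau=5\ \mu$s, a time in which the atom recoils by no more than 60 nm.

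We now consider the opposite end of Eq. (6), $r=2n$, where polarization is used to the full. For $n=1$, retuning the pump of Ref. [1] is enough. Midway between the $D$ lines, $\Delta_2=-\Delta_1$ gives $b=2a$, and the filtered $F=1$ color satisfies Eq. (7).

For $n\ge2$, however, *no pump described by Eq. (9) can satisfy Eq. (7)*, whatever its pulse shape, polarization or accompanying ground-state control. To prove this, absorb the envelope and carrier into $\boldsymbol\epsilon(t)$, so that $|\mathbf S(t)\rangle=U^\dagger\mathbf TU|\psi\rangle$. Then

$$\sum_{\alpha i}f_\alpha(t)\epsilon_i(t)|S_{\alpha i}\rangle=a\,(\boldsymbol\epsilon\cdot\boldsymbol\epsilon)|\psi\rangle .$$

If the $3n$ states $|S_{\alpha i}\rangle$ are linearly independent, the array $f_\alpha(t)\epsilon_i(t)$ must at all times be a multiple of one fixed array. All $f_\alpha$ vanish when $\boldsymbol\epsilon$ does, so they are proportional to one another, and $n=1$.

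Our second scheme avoids this obstruction by resolving the ground hyperfine levels. We take $B=0$ and work near the $D_1$ line, neglecting $D_2$. By Eq. (8) we may identify the excited and ground spin spaces, so that absorption and emission both act as $\boldsymbol\sigma$ [8]. The ground levels $F=I\pm\frac12$ have energies $E_\pm$ and projectors

$$P_+=\frac{I+1+\mathbf I\cdot\boldsymbol\sigma}{2I+1},\qquad P_-=1-P_+ .$$

We apply two tones of equal amplitude and envelope, polarized along $\hat{\mathbf z}$, at frequencies $\omega_\pm=E-E_\pm$. Each brings one ground level to the same virtual energy $E$. Since $\sigma_z^2=1$, any normalized virtual excited state $|e\rangle$ can be produced by choosing

$$
|\psi\rangle\propto\sigma_z(E-H_e)|e\rangle . \tag{15}
$$

The emitted light then has two colors $\omega_\pm$, with $|S_{\pm i}\rangle=P_\pm\sigma_i|e\rangle$. States belonging to different colors are orthogonal.

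To evaluate the remaining overlaps we use

$$
\sigma_i(\mathbf I\cdot\boldsymbol\sigma)\sigma_j=I_i\sigma_j+I_j\sigma_i-\delta_{ij}\,\mathbf I\cdot\boldsymbol\sigma-i\varepsilon_{ijk}I_k . \tag{16}
$$

Suppose that in the state $|e\rangle$

$$
\langle\boldsymbol\sigma\rangle=\langle\mathbf I\rangle=0,\qquad\langle I_i\sigma_j+I_j\sigma_i\rangle=\delta_{ij}. \tag{17}
$$

Then $\langle\mathbf I\cdot\boldsymbol\sigma\rangle=3/2$, and Eq. (16) has expectation value $-\delta_{ij}/2$. It follows that $\langle\sigma_iP_+\sigma_j\rangle=\delta_{ij}/2$. Since $\langle\sigma_i\sigma_j\rangle=\delta_{ij}$, the same holds for $P_-$, and Eq. (7) is satisfied.

A solution of Eq. (17) for every half-integer $I\ge3/2$, and hence for every bosonic alkali metal, is

$$
|e\rangle=\tfrac1{\sqrt3}|{\uparrow},\tfrac32\rangle+\tfrac1{\sqrt6}|{\uparrow},-\tfrac32\rangle+\tfrac{e^{i\chi}}{\sqrt2}|{\downarrow},-\tfrac12\rangle,\qquad\cos\chi=\sqrt{\frac{3}{I(I+1)-3/4}}, \tag{18}
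$$

where the second label is $m_I$. The components of this state have $m=2$ and $m=-1$, so any operator that changes $m$ by one or two has zero expectation value. Only four averages need to be checked:

$$
\langle\sigma_z\rangle=\tfrac13+\tfrac16-\tfrac12=0,\qquad\langle I_z\rangle=\tfrac12-\tfrac14-\tfrac14=0,\qquad\langle I_z\sigma_z\rangle=\tfrac12-\tfrac14+\tfrac14=\tfrac12,
$$

$$
\langle I_x\sigma_x+I_y\sigma_y\rangle=\cos\chi\,\sqrt{[I(I+1)-3/4]/3}=1 .
$$

These establish Eq. (17). The pair state is therefore

$$
|\Psi(\hat{\mathbf k})\rangle=\frac12\sum_{s=\pm}\sum_{\lambda=1}^2|\omega_s,\boldsymbol\epsilon_\lambda\rangle\otimes\sqrt2\,P_s\,(\boldsymbol\epsilon_\lambda\cdot\boldsymbol\sigma)|e\rangle , \tag{19}
$$

in which the four atomic states are orthonormal. *Polarization and color together carry two ebits in every direction.* This attains Eq. (6). For $I=3/2$ the condition $3n\le8$ shows that no larger photon space can be used in full.

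Each tone also acts weakly on the other ground level. Write Eq. (15) with unit proportionality constant. The additional excited amplitudes are then

$$(E\pm\omega_{hf}-H_e)^{-1}\sigma_zP_\pm|\psi\rangle .$$

Their total energies differ from $E$, so the pairs they emit are orthogonal to Eq. (19) and to each other. Any $D_1$ amplitude $|v\rangle$ radiates the same intensity in all directions, because $\sum_\lambda\|\boldsymbol\epsilon_\lambda\cdot\boldsymbol\sigma|v\rangle\|^2=2\langle v|v\rangle$. The fidelity to Eq. (19) is therefore independent of direction and equal to $1/(1+\kappa)$, where $\kappa$ is the summed squared norm of the additional amplitudes. With $\Delta_m=\|E-H_e\|<\omega_{hf}$ on the $D_1$ levels,

$$
\kappa\le\frac{\|(E-H_e)|e\rangle\|^2}{(\omega_{hf}-\Delta_m)^2}. \tag{20}
$$

For sodium and $^{87}$Rb we have $I=3/2$ and $\chi=0$. In the $|F,m\rangle$ basis, $|e\rangle=(|2,2\rangle+\sqrt2|2,-1\rangle)/\sqrt3$. This is the tetrahedral state known from the theory of anticoherent spins [17]. The required condensate spinor is

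$$
|\psi\rangle=\tfrac1{\sqrt3}|2,2\rangle-\tfrac1{\sqrt6}|2,-1\rangle+\tfrac1{\sqrt2}|1,-1\rangle , \tag{21}
$$

with $|1,-1\rangle=(\sqrt3|{\uparrow},-\tfrac32\rangle-|{\downarrow},-\tfrac12\rangle)/2$. For $^{87}$Rb detuned 100 MHz above $F'=2$, Eq. (20) gives $\kappa<3\times10^{-4}$. At this detuning the requirement of an optically thin sample is much more demanding than at the tune-out wavelength.

In summary, we have shown that Raman scattering from a BEC need not be restricted to one axis, one color or one ebit. A single tune-out pulse entangles the photon maximally with the entire atomic ground state in every direction, and a two-tone pump does the same for the four states of polarization and color. The two schemes lie at opposite ends of the bound (6), which fixes the number of temporal modes needed for every even Schmidt rank. Our treatment is limited to single pairs, and it leaves open both the exact bound for odd rank and an atomic realization of the intermediate cases. Within these limits, every pair scattered outside the forward cone carries the full entanglement, so that all directions of emission become usable channels.

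---

[1] M. G. Moore and P. Meystre, Phys. Rev. Lett. **85**, 5026 (2000); arXiv:quant-ph/0004083.

[2] B. B. Blinov, D. L. Moehring, L.-M. Duan, and C. Monroe, Nature **428**, 153 (2004).

[3] J. Volz *et al.*, Phys. Rev. Lett. **96**, 030404 (2006).

[4] L.-M. Duan, M. D. Lukin, J. I. Cirac, and P. Zoller, Nature **414**, 413 (2001) (theory); D. N. Matsukevich *et al.*, Phys. Rev. Lett. **95**, 040405 (2005).

[5] M. Lettner *et al.*, Phys. Rev. Lett. **106**, 210503 (2011).

[6] A. Safari *et al.*, arXiv:2601.13420; H. Hwang *et al.*, arXiv:2605.28968.

[7] S. E. Economou, R.-B. Liu, L. J. Sham, and D. G. Steel, Phys. Rev. B **71**, 195327 (2005).

[8] Y. Glickman, S. Kotler, N. Akerman, and R. Ozeri, Science **339**, 1187 (2013); arXiv:1206.3847.

[9] L.-M. Duan *et al.*, Phys. Rev. A **73**, 062324 (2006).

[10] M. Shalaev *et al.*, arXiv:2505.11704.

[11] C. Li *et al.*, Phys. Rev. A **101**, 032312 (2020).

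[12] S. Inouye *et al.*, Science **285**, 571 (1999).

[13] W. Happer, Rev. Mod. Phys. **44**, 169 (1972); R. A. Cline, J. D. Miller, M. R. Matthews, and D. J. Heinzen, Opt. Lett. **19**, 207 (1994).

[14] L. J. LeBlanc and J. H. Thywissen, Phys. Rev. A **75**, 053612 (2007).

[15] G. Breit and I. I. Rabi, Phys. Rev. **38**, 2082 (1931).

[16] D. A. Steck, *Rubidium 87 D Line Data*, steck.us/alkalidata.

[17] J. Zimba, Electron. J. Theor. Phys. **3**, 143 (2006); J. Martin, S. Weigert, and O. Giraud, Quantum **4**, 285 (2020).
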